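\documentclass[a4paper,12pt,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Searching for light Higgsinos with a tagged proton at future $e$-$p$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearly degenerate Higgsinos that decay promptly are difficult targets for the LHC, and the weak boson fusion search proposed for $e$-$p$ colliders reaches only 95/145~GeV at the LHeC/FCC-eh. We study the exclusive process $ep\to ep\,\tilde\chi_1^+\tilde\chi_1^-$ with both beam particles measured, so that the four-momentum of the chargino pair is known. Two kinematic inequalities then give a veto that every signal event passes and a cut that no single collision without neutrinos can pass. We derive a lower bound on the leading-order signal rate and estimate the main remaining backgrounds analytically. For mass splittings of 0.5--2.5~GeV, the same beams and the same luminosity of $3~{\rm ab}^{-1}$, the $2\sigma$ reach rises to about 225/340~GeV. The LHeC with a 60~GeV electron beam, which previously had no sensitivity, reaches 160~GeV. These are parton-level projections. They assume a forward proton spectrometer and forward veto counters, and involve no detector simulation.
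\end{abstract}

\maketitle

\section{Introduction: light Higgsinos after the recent direct searches}

The LHC has pushed the colored superpartners beyond the TeV scale, but it still allows Higgsinos as light as naturalness suggests. For $|\mu|\ll M_1,M_2$, the splitting $\Delta m$ between the chargino mass $m\simeq|\mu|$ and the lightest neutralino mass $m_0$ is at most a few GeV, and the decay products are very soft. Across $0.3<\Delta m<2$~GeV, ATLAS excludes charginos below 126~GeV~\cite{ATLAS}. The CMS soft-lepton search reaches about 140~GeV~\cite{CMS}. At the HL-LHC, mono-$X$ searches are not expected to go beyond 200--300~GeV~\cite{Fan}. A study of photon fusion with two tagged protons finds 295~GeV, without including the pile-up background~\cite{Zhou}.

Han, Li, Pan and Wang~\cite{Han} proposed to use weak boson fusion (WBF) at $e$-$p$ colliders. With $3~{\rm ab}^{-1}$ they found a $2\sigma$ reach of 95~GeV at the LHeC with $E_e=140$~GeV, 145~GeV at the FCC-eh, and none at the LHeC with $E_e=60$~GeV. A multivariate analysis of that channel, for the larger wino cross section, gave 230~GeV at the FCC-eh, or 125~GeV with a 5\% systematic error~\cite{Azuelos}. Displaced tracks give good sensitivity if the chargino lives long enough~\cite{Curtin}. For prompt Higgsinos we know of no $e$-$p$ projection beyond that of Ref.~\cite{Han}.

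The WBF search is limited because the momentum of the struck quark is unknown, so a heavy invisible pair looks much like a $W$ or $Z$ boson. We therefore let the proton stay intact and measure it. The missing-mass method for two-photon production of superpartners was developed for $pp$ collisions~\cite{Ohnemus,KMR,HKRT,Beresford}. Ref.~\cite{KMR} stressed that it needs low pile-up, forward vetoes and soft central particles. The suitability of the LHeC for exclusive two-photon physics, including supersymmetric pairs, was pointed out in Refs.~\cite{PY,FKPY}. What we add is a selection for $e$-$p$ collisions, the calculation of its signal and backgrounds, and the resulting reach.

Section~\ref{pheno} defines the selection and derives the rates. Section~\ref{result} gives the significance and its dependence on our assumptions, and the last section concludes.

\section{\label{pheno}Phenomenology of light Higgsinos with a tagged proton}

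\subsection{Signal and backgrounds}

As in Ref.~\cite{Han}, all other superpartners are decoupled and the beams are unpolarized. We take $0.5\lesssim\Delta m\le2.5$~GeV, which includes the benchmark $M_1=M_2=2$~TeV of that paper. We consider three machines, with $(E_e,E_p)=(60,7000)$, $(140,7000)$ and $(60,50000)$~GeV, called LHeC-60, LHeC-140 and FCC-eh. The signal is
\begin{equation}
e^-(k)+p(P)\to e^-(k')+p(P')+\tilde\chi_1^+\tilde\chi_1^- .
\end{equation}
The proton moves along $+z$, and we write $p^\pm=E\pm p_z$. It loses a fraction $\xi$ of its energy to a quasi-real photon, so the $e\gamma$ system has $\hat s=\xi s$. With $Q^2=-(k-k')^2$ and $z=1-y=k'^-/k^-$, the recoil momentum $X=k+P-k'-P'$ satisfies
\begin{equation}
X^-=2yE_e,\qquad X^+=2\xi E_p-k'^+,\qquad M^2\equiv X^2=y\hat s-Q^2 .
\end{equation}
We define $\zeta=M^2/s$ and $\zeta_0=4m^2/s$.

We assume the following detector.
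\begin{itemize}
\item Protons are tagged and timed for $0.02<\xi<0.2$. This is the range planned by CMS for the HL-LHC~\cite{PPS}; for the $e$-$p$ machines it is an assumption.
\item Particles are seen for $-5<\eta<\eta_f$, with $\eta_f=5$ at the LHeC and 6 at the FCC-eh. This lies within the jet coverage of Ref.~\cite{Azuelos}. Beyond $\eta_f$ there are veto counters of the kind discussed in Ref.~\cite{KMR}.
\item Tracks are found for $p_T>0.1$~GeV and $|\eta|<4.7$, as in Ref.~\cite{Curtin}.
\item The overall efficiency is $\epsilon=0.64$, equal to the detector efficiency in Ref.~\cite{Han}. This allows 0.95 each for the electron, the proton and the timing, 0.90 for vetoes caused by pile-up, and 0.85 for the soft tracks.\footnote{A particle emitted isotropically with momentum $p^*$ by a slow chargino has $p_T<0.1$~GeV with probability $\frac12(0.1~{\rm GeV}/p^*)^2$, which is 2\% for $p^*=0.5$~GeV. The pair has rapidity $\simeq\ln(2\xi E_p/M)\lesssim3$, so a few per cent of its tracks lie beyond $\eta=4.7$.}
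\end{itemize}

There are three classes of background. The first has no neutrinos and fakes missing momentum through particles lost in the beam pipe. The second has neutrinos, and comes from $e\gamma\to e\nu\bar\nu$, $eW^+W^-$ and $e\tau^+\tau^-$. The third combines an electron and a proton from different collisions.

\subsection{Selection cuts}

Let $V$ be the total momentum of all detected particles other than the tagged electron and proton. For each mass hypothesis $m$ we require:
\begin{itemize}
\item[i.] A tagged proton in time with the vertex, and an electron scattered by $\theta^*<90^\circ$ in the $e\gamma$ rest frame.
\item[ii.] $M>2m$.
\item[iii.] $p_T^{\rm miss}>p_{\min}=(0.073\,\xi+0.002)\sqrt s$.
\item[iv.] $V^+<\delta X^+$ and $V^-<\delta X^-$, with $\delta=5~{\rm GeV}/m$.
\item[v.] At least two further tracks, of total charge zero, and no signal in the forward counters.
\end{itemize}

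Cut iii removes the first class. A particle with $\eta>\eta_f$ has $p_T\le p^+e^{-\eta_f}$, and one with $\eta<-5$ has $p_T\le p^-e^{-5}$. Apart from the tagged proton, the final state carries at most $2\xi E_p$ of $p^+$ and $2E_e$ of $p^-$. Any number of lost particles, including photons radiated by the incoming electron, therefore give
\begin{equation}
p_T^{\rm miss}\le 2\xi E_p\,e^{-\eta_f}+2E_e\,e^{-5}.
\label{pipe}
\end{equation}
In GeV, the right side is $94.3\xi+0.8$, $94.3\xi+1.9$ and $248\xi+0.8$ at the three machines. The corresponding values of $p_{\min}$ are $94.6\xi+2.6$, $145\xi+4.0$ and $253\xi+6.9$. The idea is borrowed from the photon tag of Ref.~\cite{CDG}. Here the measured $\xi$ makes the threshold much lower than the beam energy alone would allow.

Cut iv costs no signal. In the chargino rest frame the neutralino has $E_0+|\bm p_0|\le m$, and hence $E_0-|\bm p_0|\ge m_0^2/m$. For any null vector $n$ it follows that $n\cdot p_0\ge(m_0^2/m^2)\,n\cdot p_{\tilde\chi^\pm}$. Summing over both charginos gives
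\begin{equation}
V^\pm\le\left(1-\frac{m_0^2}{m^2}\right)X^\pm<\frac{2\Delta m}{m}X^\pm\le\delta X^\pm
\end{equation}
for every decay mode. In contrast, the visible products of a $W$ or $\tau$ rarely carry so small a fraction of its momentum.

Cut v uses only charge conservation in the chargino decays, with no lepton identification or displaced vertex. It removes $e\gamma\to e\nu\bar\nu$. It also removes $WW$ and $\tau\tau$ events in which one of the two leptons is lost.

\subsection{Signal rate}

We use $\alpha=1/137$ for the quasi-real photon, $\alpha_Q=1/130$ for the virtual one, and $s_W^2=0.231$.

The elastic photon flux is $(\alpha/\pi)\,n(\xi)\,d\xi/\xi$. With dipole form factors it is~\cite{Budnev}
\begin{equation}
n=\int_a^\infty\frac{dv}{v(1+v)^4}\left[(1-\xi)\Big(1-\frac av\Big)\Big(1+\frac{6.78\,v}{4.96+v}\Big)+3.89\,\xi^2\right],
\end{equation}
where $v$ is the photon virtuality in units of $0.71~{\rm GeV}^2$ and $a=1.24\,\xi^2/(1-\xi)$. Put $t=1/(1+a)$ and
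\begin{equation}
I(a)=\int_a^\infty\frac{dv}{v(1+v)^4}=\ln\Big(1+\frac1a\Big)-t-\frac{t^2}2-\frac{t^3}3 .
\end{equation}
All terms of $n$ are elementary. We shorten the one containing $1/(4.96+v)$ by the Cauchy--Schwarz inequality, which lowers $n$ by less than 1\%:
\begin{equation}
n\ge(1-\xi)\left[(1+4a)I-t^3+\frac{6.78\,b^2}{4.96\,b+t^2/6}\right]+3.89\,\xi^2I,\qquad b=\frac{t^3}3-aI .
\label{flux}
\end{equation}

The tree graphs for $e\gamma\to e\tilde\chi_1^+\tilde\chi_1^-$ are of two kinds. In one, the pair is made by the photon and an exchanged $\gamma^*/Z^*$. In the other, it is made by a single $\gamma^*/Z^*$. The Higgsino couples to the $Z$ as a pure vector, so the two kinds give pairs of opposite charge conjugation. They do not interfere once the chargino directions are integrated over, and dropping the second kind lowers the rate.

In the first kind, $Z$ exchange multiplies the photon amplitude by $1+a_{L,R}\,\rho$. Here $\rho=Q^2/(Q^2+m_Z^2)$, $a_L=(\frac12-s_W^2)^2/(s_W^2c_W^2)=0.41$ and $a_R=-(\frac12-s_W^2)/c_W^2=-0.35$. The helicity average of the square exceeds one, because $a_L+a_R>0$. Photon exchange alone therefore gives a lower bound,
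\begin{equation}
d\hat\sigma\ge\frac{2\pi\alpha_Q^2}{yQ^4}\left[(1+z^2)F_T+2zF_L\right]dy\,dQ^2 .
\end{equation}
Let $x=Q^2/(y\hat s)$, $r=4m^2/M^2=1-\beta^2$ and $L=\ln\frac{1+\beta}{1-\beta}$. The structure functions of a real photon for a fermion of unit charge~\cite{Budnev} can be arranged as
\begin{align}
F_T&=\frac\alpha\pi\,x\left[(1-x)^2\Phi(r)+2x(1-x)\beta+x^2(L-\beta)\right],\\
F_L&=\frac{4\alpha}\pi\,x^2(1-x)\left(\beta-\tfrac12rL\right),\\
\Phi(r)&=\left(1+r-\tfrac12r^2\right)L-(1+r)\beta .
\end{align}
Every term is non-negative, and we keep only the one containing $\Phi$. No expansion in $Q^2/M^2$ is needed.

Now change variables to $M^2$ and $h=\sin^2(\theta^*/2)$. With $c=\xi/\zeta-1$,
\begin{equation}
Q^2=chM^2,\quad 1-x=\frac{M^2}{y\hat s}=\frac1{1+ch},\quad z=\Big(1-\frac\zeta\xi\Big)(1-h),
\end{equation}
and the bound becomes
\begin{equation}
d\hat\sigma\ge2\alpha\alpha_Q^2\,\Phi(r)\,\frac{dM^2}{M^4}\,\frac{(1+z^2)\,dh}{h(1+ch)^4}.
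\end{equation}
We identify $p_T^{\rm miss}$ with the electron $p_T$, from which it differs by a randomly oriented vector of a GeV or two. Since $p_T^2=zQ^2$, cuts i and iii read $h_1<h<\frac12$, where
\begin{equation}
h_1(1-h_1)=\frac{\xi\,(0.073\,\xi+0.002)^2}{(\xi-\zeta)^2}.
\end{equation}
Folding in the flux gives
\begin{align}
\sigma_S&\ge\frac{C\,J(\zeta_0)}{4m^2},\qquad C=\frac{2\alpha^2\alpha_Q^2}{\pi}=781~{\rm fb\,GeV^2},\label{signal}\\
J(\zeta_0)&=\int_0^1dr\,\Phi(r)\,G(\zeta_0/r),\\
G(\zeta)&=\int_{\xi_e}^{0.2}\frac{d\xi}\xi\,n(\xi)\int_{h_1}^{1/2}\frac{(1+z^2)\,dh}{h(1+ch)^4}.
\end{align}
Here $\xi_e>\zeta$ is the point at which $h_1=\frac12$. The function $J$ is the same for all three machines.

Table~\ref{functions} lists these functions. They were evaluated by hand quadrature, with an estimated accuracy of a few per cent. For $G$ we used the four-point Gauss rule in $[\ln(\xi/\xi_e)]^{1/2}$, and for $J$ Simpson's rule in $\beta$.\footnote{For example, at $\zeta=0.04$ one has $\xi_e=0.0421$. The nodes are $\xi=0.0424$, 0.0499, 0.0847, 0.1623, and $n$ times the $h$ integral is 2.17, 9.98, 10.67, 5.78. The weights are $1.559\times(0.024,\,0.215,\,0.437,\,0.324)$, which gives $G=13.6$.}

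\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
argument&0.02&0.03&0.04&0.05&0.06&0.08&0.10&0.12&0.15\\\hline\hline
$n(\xi)$&5.08&4.26&3.67&3.23&2.87&2.33&1.93&1.62&1.28\\
$G(\zeta)$&28.9&19.2&13.6&9.96&7.43&4.25&2.44&1.33&0.41\\
$J(\zeta_0)$&11.5&6.24&3.67&2.25&1.42&&&&\\
$N_0(\zeta_0)$&6.93&4.01&2.55&1.71&1.18&&&&\\
$N_2(\zeta_0)/10^4$&15.3&6.45&3.24&1.80&1.06&&&&\\\hline
\end{tabular}
\caption{The flux of Eq.~(\ref{flux}) and its integrals. Also $n(0.2)=0.89$, and $G=0$ for $\zeta>0.185$. The $N_j$ are defined in Eq.~(\ref{Nj}).}
\label{functions}
\end{table}

\subsection{Background rates}

The background rates are estimates, not rigorous bounds. We work to leading power in $m_W^2/M^2$ for $WW$ and to leading logarithm for $\tau\tau$, and we use inequalities that raise the result. Cut ii implies $y>\zeta_0/\xi$, so the rates involve
\begin{equation}
N_j=\int_{\zeta_0}^{0.2}\frac{d\xi}\xi\,n(\xi)\,H\Big(\frac{\zeta_0}\xi\Big)\Big(\frac{\sqrt s}{p_{\min}}\Big)^j,\qquad H(y_0)=\int_{y_0}^1\frac{1+z^2}y\,dy .
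\label{Nj}
\end{equation}

\paragraph{Probability that a $W$ passes the veto.}
At large $M$, one $W$ carries almost all of $X^+$ and the other almost all of $X^-$. A hadronic $W$ cannot pass if it is detected, since $\sqrt{V^+V^-}<\delta\sqrt{0.2s}\le32$~GeV for $\zeta_0\ge0.02$. It cannot be lost entirely either, since $2\xi E_pe^{-\eta_f}<m_W$.

In the leptonic decay of a transverse $W$, the lepton takes a light-cone fraction $u$ with density $\frac32[u^2+(1-u)^2]\le\frac32$. An electron or muon therefore passes with probability at most $\frac32\delta$.

A $\tau$ gives a further fraction $u'$ to its visible products~\cite{BHM}. In the $e$, $\mu$, $\pi$ and $K$ modes, which make up 47\% of decays, the density of $u'$ is at most 2. We treat the other modes as having hadronic mass at least $m_\rho$. Then $u'\ge0.19+0.81u''$, where $u''$ has a linear density on $[0,1]$. The softest case, $2(1-u'')$, gives $\langle1/u'\rangle\le2.6$. The probability that $uu'<\delta$ is thus at most
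\begin{equation}
P_\tau=0.47\cdot\frac32\int_0^1du\,\min\Big(1,\frac{2\delta}u\Big)+0.53\cdot\frac32\cdot2.6\,\delta
=\delta\Big(2.5+1.41\ln\frac1\delta\Big).
\end{equation}
With the $W$ branching fractions, each $W$ passes with probability
\begin{equation}
P_W=0.217\cdot\tfrac32\delta+0.108\,P_\tau ,
\end{equation}
which is 0.018 at $m=346$~GeV.

\paragraph{The $WW$ rate.}
Because $Q$ can exceed $m_W$, photon exchange alone is not adequate. At high energy the photon from the proton becomes a forward $W$ by exchanging a $W$ of transverse momentum $\bm q$. For each charge, the cross section on a photon is $4\pi\alpha\alpha_Q\,dq^2/(q^2+m_W^2)^2$. The exchanged $W$ acts eikonally on the $e\gamma$, $eZ$ and $\nu W$ components of the electron, as in the construction of Gunion and Bertsch~\cite{GB}.

For an electron of transverse momentum $\bm p$, with $p^2=zQ^2$, these components have wave functions
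\begin{equation}
\Psi_B(\bm p)=\frac{(\bm p,\ \sqrt z\,m_B)}{p^2+zm_B^2},\qquad B=\gamma,Z,W .
\end{equation}
The third entry describes a longitudinal boson, whose relative weight $2z/(1+z^2)$ we raise to one. In $\Psi_Z$ this entry carries an extra factor $1/(2c_W)$, the ratio of the longitudinal to the transverse $Z\to W$ coupling. For the two electron helicities the amplitudes are
\begin{align}
A_L&=2s_W^2\Psi_\gamma(\bm p)+(1-2s_W^2)\Psi_Z(\bm p)-\Psi_W(\bm p-\kappa\bm q),\\
A_R&=2s_W^2\left[\Psi_\gamma(\bm p)-\Psi_Z(\bm p)\right].
\end{align}
If the backward boson is a $W^-$, it is emitted before the exchange and $\kappa=1$. If it is a $W^+$, it is emitted afterwards and $\kappa=z$. Then
\begin{equation}
d\hat\sigma=\frac{\alpha_Q}{2\pi}\frac{1+z^2}y\,dy\,\frac{8\pi\alpha\alpha_Q}{m_W^2}\,\Lambda,\qquad
\Lambda=\frac1{8s_W^4}\int\frac{d^2p}\pi\left\langle|A_L|^2+|A_R|^2\right\rangle,
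\end{equation}
where the average is over $\bm q$ and the two charges. Keeping only $\Psi_\gamma$ gives $\Lambda=\int dQ^2/Q^2$, the equivalent photon result.

To bound $\Lambda$, write $A_L=A_0+D$ with $D=\Psi_W(\bm p)-\Psi_W(\bm p-\kappa\bm q)$. Put $\omega=Q^2/(Q^2+m_W^2)$ and $\lambda=\ln(1+m_Z^2/Q_{\min}^2)$. Comparing components gives
\begin{equation}
p^2|A_0|^2\le4s_W^4(1-\rho)+(\tfrac12+s_W^2)^2\omega(1-\omega),\qquad p^2|A_R|^2\le4s_W^4(1-\rho).
\end{equation}
Integration with $dQ^2/Q^2$ turns $1-\rho$ into $\lambda$, and $\omega(1-\omega)$ into at most 1. For $D$, set $w=\kappa^2q^2/(zm_W^2)$. Then
\begin{align}
\int\frac{d^2p}\pi|D|^2&=\int\frac{d^2p}\pi\frac{\kappa^2q^2}{(p^2+zm_W^2)[(\bm p-\kappa\bm q)^2+zm_W^2]}\nonumber\\
&=\int_0^1\frac{w\,du}{1+u(1-u)w}\le2\ln(1+w).
\end{align}
The $\bm q$ average of the last expression is $2\ln(1/z)/y$ for $W^-$, and $z$ times that for $W^+$. Their mean is $T=(1+z)\ln(1/z)/y$. Using $|A_L|^2\le2|A_0|^2+2|D|^2$, we obtain
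\begin{equation}
\Lambda\le1.5\lambda+2.5+4.7\,T .
\end{equation}
The function $T$ rises slowly, from 2 at $z=1$ to 2.8 at $z=0.1$. Averaged over the accepted region, $T\lesssim2.5$ and $\lambda\lesssim3.5$, so we take $\Lambda=20$.

We use $P_W$ for both bosons. The forward one is transverse and unpolarized. For the backward one, the $W^+$ gives the softer lepton but has the smaller bound, and a longitudinal $W$ gives fewer soft leptons.

Radiation from the incoming electron inflates the measured $X^-$ and so loosens the veto. The true value is distributed as $dX^-/X^-$ down to the $WW$ threshold. The relative correction is therefore of order $(\alpha L_e/\pi)M^2/(4m_W^2)$, where $L_e=\ln(p_T^2/m_e^2)\simeq22$. This is of order one at the FCC-eh and smaller at the LHeC. We double the rate at all machines:
\begin{equation}
\sigma_{WW}=2\cdot\frac{2C}{m_W^2}\,\Lambda N_0P_W^2=9.7~{\rm fb}\times N_0P_W^2 .
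\label{WW}
\end{equation}

\paragraph{The $\tau\tau$ rate.}
Pairs whose true mass exceeds $2m$ contribute about $\delta^2\ln(M^2/m_\tau^2)$ times the signal. This is a few per cent at most, and we neglect it.

Light pairs matter more, because a photon lost along the electron beam can fake a large $y$, and hence a large $M$. This happens with probability $(\alpha L_e/2\pi)H$. The hard cross section follows from $F_2=(\alpha/\pi)x[x^2+(1-x)^2]L_\tau$ and equals
\begin{equation}
\frac{4\pi\alpha_Q^2}{p_{\min}^2}\cdot\frac{2\alpha}{3\pi}L_\tau,\qquad L_\tau\simeq\ln\frac{p_{\min}^2}{m_\tau^2}+1 .
\end{equation}
At the typical value $p_{\min}=0.01\sqrt s$, we have $L_\tau=5.0$, 5.8 and 6.9 at the three machines.

The two leptons share $X^+$ in fractions $x$ and $1-x$. For $x<\frac12$ the harder one passes cut iv with probability below $\delta/(1-x)$. Since $x^2+(1-x)^2\le1-x$ in this range, both pass with probability at most $2\delta P_\tau$. Hence
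\begin{equation}
\sigma_{\tau\tau}=\frac Cs\,\frac{2\alpha L_eL_\tau}{3\pi}\,N_2\cdot2\delta P_\tau .
\label{tautau}
\end{equation}

\paragraph{Accidental coincidences.}
Equation~(\ref{pipe}) does not apply if the proton comes from another collision. The main source of the electron is then radiative deep inelastic scattering, with both the photon and the jet lost. Its cross section is
\begin{equation}
\sigma_1\simeq\left\langle\frac{\alpha L_e}{2\pi}H\,\frac{4\pi\alpha_Q^2}{p_{\min}^2}\int_{x_0}^1\frac{dx}xF_2^p\right\rangle_\xi,\qquad x_0=\frac{p_{\min}e^{\eta_f}}{2E_p},
\end{equation}
averaged uniformly over the tagged range of $\xi$. With $F_2^p\approx0.4$, 0.2 and 0.05 at $x=0.1$, 0.3 and 0.5, this is roughly $2~{\rm pb}\,(350~{\rm GeV}/m)^2$ at all three machines. We write
\begin{equation}
\sigma_{\rm acc}=R\,\sigma_1,\qquad R=10^{-6}.
\label{acc}
\end{equation}

The value of $R$ is a requirement on the experiment. A pile-up of 0.1 is expected at the LHeC, though Ref.~\cite{Curtin} allows up to 1 at the FCC-eh. About 7\% of collisions give a proton in our range~\cite{ZEUS}, and we assume that timing accepts 5\% of these. For a pile-up of 0.1 the product is $3.5\times10^{-4}$. Cut v must supply the remaining factor of $3\times10^{-3}$. It acts on two inelastic collisions, one of which sends a hard jet and a proton remnant towards the counters. This background can be measured by mixing events.

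\paragraph{Processes not computed.}
We omit $e\nu\bar\nu$ with an extra soft pair, which costs a further factor of order $\alpha^2$. We also omit semileptonic heavy-flavor decays with a leading proton, and partly lost hadronic $W$ decays. These send hadrons towards the forward counters, which we assume reject them. Resolution tails and beam-related backgrounds are not modelled.

\section{\label{result}Results}

We use the significance of Ref.~\cite{Han}, $Z=S/\sqrt{S+B}$. The event numbers are $\epsilon\mathcal L$ times the cross sections in Eqs.~(\ref{signal}), (\ref{WW}), (\ref{tautau}) and (\ref{acc}). They are given in Table~\ref{yields}. Near the limit of the reach $S/B$ is 30--50\%, compared with 3--10\% at the masses tabulated in Ref.~\cite{Han}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c||c|c|c|c|c||c|}
\hline
collider&$\zeta_0$&$m$ [GeV]&$\sigma_S$ [ab]&$S$&$B_{WW}$&$B_{\tau\tau}$&$B_{\rm acc}$&$Z$\\\hline\hline
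LHeC-60&0.03&112&97&186&169&268&37&7.2\\
&0.04&130&43&82&84&104&28&4.7\\
&0.05&145&21&40&46&47&22&3.2\\
&0.06&159&11&21&27&24&19&2.2\\\hline
LHeC-140&0.02&140&115&220&200&212&24&8.6\\
&0.03&171&41&80&81&62&16&5.2\\
&0.04&198&18&35&40&24&12&3.3\\
&0.05&221&9.0&17&22&11&10&2.2\\
&0.06&242&4.7&9.1&13&5.4&8.0&1.5\\\hline
FCC-eh&0.02&245&37&72&76&30&7.8&5.3\\
&0.03&300&13.5&26&31&8.7&5.2&3.1\\
&0.04&346&6.0&11.5&15&3.4&3.9&2.0\\
&0.05&387&2.9&5.6&8.4&1.5&3.1&1.3\\\hline
\end{tabular}
\caption{Lower bound on the signal cross section, event numbers and significance for $\mathcal L=3~{\rm ab}^{-1}$ and $\epsilon=0.64$.}
\label{yields}
\end{table}

Table~\ref{reach} gives the mass reach. We take $\ln Z$ to be linear in $m$ between neighboring entries, with a short extrapolation for LHeC-60, and round down to a multiple of 5~GeV. The $2\sigma$ reach is more than twice that of the WBF search at both LHeC-140 and the FCC-eh. The $5\sigma$ reach also lies above the earlier $2\sigma$ values.

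\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
&LHeC-60&LHeC-140&FCC-eh\\\hline\hline
WBF~\cite{Han}, $1~{\rm ab}^{-1}$&none&85&115\\
WBF~\cite{Han}, $3~{\rm ab}^{-1}$&none&95&145\\\hline
Tagged proton, $1~{\rm ab}^{-1}$&140&195&285\\
Tagged proton, $3~{\rm ab}^{-1}$&\textbf{160}&\textbf{225}&\textbf{340}\\
\quad with a 10\% systematic error on $B$&150&215&335\\
\quad with $R=10^{-5}$&145&205&315\\
\quad with all backgrounds multiplied by 10&120&165&245\\
\quad at $5\sigma$&125&170&250\\\hline
\end{tabular}
\caption{Reach in the chargino mass in GeV, at $2\sigma$ except in the last row. The systematic error is included by adding $(0.1B)^2$ to $S+B$.}
\label{reach}
\end{table}

Ref.~\cite{Han} includes a detector simulation and our study does not, so the margin matters. The signal falls steeply with mass, which makes the reach insensitive to the background. Multiplying every background by ten still leaves 165 and 245~GeV, against 95 and 145~GeV. A threefold loss of efficiency is equivalent to the $1~{\rm ab}^{-1}$ row. The $WW$ and $\tau\tau$ rates can also be normalized to the much larger samples that fail cut iv.

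The baseline reach at all three machines exceeds the present limits quoted in the Introduction. At the FCC-eh it also exceeds the HL-LHC mono-$X$ and photon fusion projections~\cite{Fan,Zhou}, though by a margin that depends on the detector assumptions. We claim no advantage over displaced-track searches for long-lived charginos~\cite{Curtin}, or over HL-LHC soft-lepton searches at the upper end of our range of $\Delta m$. A 100~TeV proton collider would reach considerably higher masses~\cite{Maier}.

\section{Conclusion}

Measuring the outgoing proton at an $e$-$p$ collider fixes the four-momentum of a chargino pair. This allows a mass cut and a light-cone veto that lose no signal, and a missing-momentum cut that excludes beam-pipe losses in single collisions. With a lower bound on the leading-order signal and analytic estimates of the backgrounds, we find a $2\sigma$ reach for promptly decaying Higgsinos of about 160, 225 and 340~GeV at LHeC-60, LHeC-140 and the FCC-eh with $3~{\rm ab}^{-1}$. The proton acceptance, the soft-track efficiency and the forward veto are assumed rather than demonstrated, and they should be the first targets of a detector study.

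\end{document}
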